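\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{definition}[propo]{Definition}
\newtheorem{coro}[propo]{Corollary}
\newtheorem{thm}[propo]{Theorem}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cV{\mathcal{V}}
\def\sT{\mathsf{T}}
\def\MSE{\mathrm{MSE}}
\def\rin{\mathrm{in}}
\def\rout{\mathrm{out}}
\def\<{\langle}
\def\>{\rangle}

\title{Variance Breakdown of Convex $(M)$-estimators under\\ Design-Dependent Gross Errors: $n/p\to m\in(1,\infty)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider linear regression with Gaussian predictors, $n/p\to m$, and a fraction $\eps$ of gross errors. Donoho and Montanari treated gross errors that are independent of the design. For $m$ large enough, they found that the best tuned Huber estimate has worst-case variance $1/(I(F_\eps^*)-1/m)$, where $I(F^*_\eps)$ is Huber's minimal Fisher information.

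We solve the minimax problem when gross errors may depend on their predictors, and also when they sit at arbitrary leverage points. The statistician may use any even convex loss, and may choose it after seeing the data. Nature's options enter through one number $\Gamma$. With $Z\sim N(0,1)$, define $\kappa_*$ and $i_*$ by
\[
(1-\eps)\,\E(|Z|-\kappa_*)_+=\Gamma\kappa_*,\qquad i_*=(1-\eps)\,\P(|Z|\le\kappa_*).
\]
For every $m>1$ the minimax squared error per coordinate is
\[
\frac1{i_*-1/m}\quad\text{if } m\,i_*>1,\qquad\qquad \infty\quad\text{if } m\,i_*\le1 .
\]
The finite value is attained by Huber's loss with threshold $\kappa_*\sqrt{1-1/(m i_*)}$. Errors independent of the design give $\Gamma=\eps$ and $i_*=I(F_\eps^*)$. Errors that depend on their own predictors give $\Gamma=\eps+2m\eps^2/\pi$. Outliers at the rows of an arbitrary matrix $X_\rout$ give $\Gamma=\lim p^{-1}\max_{s_i=\pm1}|X_\rout^\sT s|^2$.
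\end{abstract}

\section{Introduction}

Huber \cite{Hub64} posed robust estimation as a game. The statistician picks a score function, Nature picks an error law in $\cF_\eps=\{(1-\eps)\Phi+\eps H\}$, and the loss is the asymptotic variance. For a location parameter the value of the game is $1/I(F_\eps^*)$, where $F^*_\eps$ minimizes Fisher information over $\cF_\eps$.

Regression brings two complications, and Huber raised both. The number of parameters may be comparable to the number of observations \cite{Hub73}, and gross errors may be related to the predictors \cite{Hub83}. Donoho and Montanari \cite{DM15} studied the game with the first complication. This paper solves it, for convex losses, with both.

\subsection{$(M)$-estimates of Regression}

We observe $Y=X\theta_0+W$, where $X$ is an $n\times p$ matrix with rows $X_i$ and $n/p\to m\in(1,\infty)$. Writing $|\cdot|$ for the Euclidean norm, we measure error by
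\[
\MSE(\theta)=p^{-1}|\theta-\theta_0|^2 .
\]
An $(M)$-estimate minimizes $\sum_i\rho(Y_i-X_i\cdot\theta)$, where $\rho$ is even, convex, and minimized only at $0$. Huber's loss $\rho_\lambda$ has the score $\rho_\lambda'(z)=\psi_\lambda(z)=\max(-\lambda,\min(z,\lambda))$.

Our lower bounds apply to all of the following points at once.

\begin{definition}\label{def:fit}
A vector $\theta$, with residuals $e=Y-X\theta$, is a \emph{monotone fit} if there is a nonzero $g\in\R^n$ with $X^\sT g=0$ such that $g_ie_i\ge0$ for all $i$, and $|g_i|\le|g_j|$ whenever $|e_i|<|e_j|$.
\end{definition}

Every $(M)$-estimate is a monotone fit. If $e\neq0$, take the subgradients $g_i\in\partial\rho(e_i)$ in the normal equations. If $e=0$, take any nonzero $g$ in the null space of $X^\sT$. It does not matter how $\rho$ was chosen, so preliminary scale estimates, adaptive tuning and losses learned from the data are all covered.

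\subsection{Three Kinds of Gross Errors}

The sample contains $k$ outliers, with $k/n\to\eps\in[0,1)$, and the statistician is not told which they are. The other $n-k$ observations are \emph{good}. They have $X_i\sim N(0,I_p/n)$ and $W_i\sim N(0,1)$, all independent, and they are independent of the outliers $(X_\rout,W_\rout)$. We consider three models for the outliers. In each, Nature's choice may vary with $n$ and no moment condition is imposed on $W_\rout$.

\begin{description}
\item[(A) Independent errors.] Here $\eps>0$, the rows of $X_\rout$ are i.i.d.\ $N(0,I_p/n)$, and $W_\rout$ is any vector independent of $X_\rout$.
\item[(B) Row-dependent errors.] Here $\eps>0$, the outlying pairs $(X_i,W_i)$ are independent, $X_i\sim N(0,I_p/n)$, and the conditional law of $W_i$ given $X_i$ is arbitrary.
\item[(C) Arbitrary outliers.] The matrix $X_\rout$ is prescribed, and Nature chooses any $W_\rout$.
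\end{description}

Huber's model $W_i\sim_{\rm iid}F\in\cF_\eps$ becomes an instance of (A) once we condition on the set of outliers. Define the \emph{pull} of the outliers by
\begin{equation}\label{eq:Gamma}
\Gamma=\begin{cases}\eps&\text{in (A)},\\[2pt] \eps+2m\eps^2/\pi&\text{in (B)},\\[2pt] \lim_n\, p^{-1}\max_{s\in\{\pm1\}^k}|X_\rout^\sT s|^2&\text{in (C)}.\end{cases}
\end{equation}
The only assumption on $X_\rout$ in (C) is that this limit exists and lies in $(0,\infty)$. In each model, $p\Gamma$ is the squared length of $X_\rout^\sT s$ for the best signs $s$ available to Nature.

\subsection{High-Dimensional Minimax Risk}

For a fixed convex loss and errors independent of $X$, the limiting MSE solves a pair of scalar equations \cite{EBBLY13,DM16,TAH18,BK23}. Donoho and Montanari \cite{DM15} optimized that solution over Huber's family and over $\cF_\eps$, and obtained
\begin{equation}\label{eq:DM}
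\min_\lambda\max_{F\in\cF_\eps}V_m(\psi_\lambda,F)=\frac1{I(F_\eps^*)-1/m}
\end{equation}
when $mI(F^*_\eps)>1$, and $\infty$ otherwise. Here $V_m$ is the limiting variance per coordinate. Their main result assumes $m>m_0(\eps)$ for an unspecified $m_0$. The formula is close kin to the noise sensitivity of the Lasso \cite{DMM11}.

Later work gives exact asymptotics for particular families of outliers or of heteroscedastic errors \cite{VTEK23,ADLS23,ZVZ26}. Those papers fix the data distribution and do not maximize over contamination. For model (B), Diakonikolas, Gao, Kane, Pensia and Xie \cite{DGKPX26} determine minimax rates over all estimators. Our concern is the exact constant for convex losses.

Let $Z\sim N(0,1)$. Let $\kappa_*>0$ and $i_*$ be given by
\begin{equation}\label{eq:kappa}
(1-\eps)\,\E(|Z|-\kappa_*)_+=\Gamma\kappa_*,\qquad i_*=(1-\eps)\,\P(|Z|\le\kappa_*).
\end{equation}
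Our main result, Theorem \ref{thm:main}, says that in all three models, and for every $m>1$, the minimax MSE over monotone fits is
\begin{equation}\label{eq:V}
\cV^*=\begin{cases}1/(i_*-1/m)&\text{if } mi_*>1,\\ \infty&\text{if } mi_*\le1.\end{cases}
\end{equation}
In the first case it is attained by Huber's loss with threshold
\begin{equation}\label{eq:lambda}
\lambda_*=\kappa_*\sqrt{1-1/(mi_*)} .
\end{equation}
Limits are understood in probability throughout.

For $\Gamma=\eps$, (\ref{eq:kappa}) is Huber's equation and $i_*=I(F_\eps^*)$. So the theorem contains (\ref{eq:DM}), without the restriction on $m$ and with the minimum taken over all even convex losses. In general,
\[
i_*=(1-\eps+\Gamma)\,I(F^*_{\eps'}),\qquad \eps'=\frac{\Gamma}{1-\eps+\Gamma}.
\]
Thus outliers with pull $\Gamma$ do the same damage as $\Gamma n$ outliers of type (A) added to the good observations.

\subsection{Variance Breakdown}

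On the side $mi_*\le1$ of the curve $mi_*=1$, no convex loss has bounded worst-case error. From (\ref{eq:kappa}),
\[
i_*\le\frac{2(1-\eps)^2}{\pi\Gamma},
\]
and the two sides are asymptotically equal as $\Gamma\to\infty$.

In model (A) the breakdown point tends to $1$ as $m\to\infty$. In model (B) the last display shows that it is at most $1/2$ for every $m$. It tends to $1/2$, and $\cV^*/m\to\eps^2/(1-2\eps)$ for $\eps<1/2$. So in (B) the minimax MSE includes a bias, which does not disappear when observations are plentiful.

Model (C) is informative even for $\eps=0$. A single outlier at $X_1$ has pull $\lim|X_1|^2/p$, and (\ref{eq:V}) gives the exact price of that one leverage point.

\subsection{Illustration}

Table \ref{tab} evaluates (\ref{eq:V}) at five observations per parameter. Dependence on the predictors costs little at $\eps=0.05$. At $\eps=0.3$ it more than doubles the risk, and at $\eps=0.4$ it causes breakdown.

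\begin{table}[h]
\centering
\begin{tabular}{r|ccccc}
$\eps$&0.05&0.10&0.20&0.30&0.40\\\hline
Model (A)&1.68&2.12&3.46&6.48&19.9\\
Model (B)&1.72&2.31&4.71&16.6&$\infty$
\end{tabular}
\caption{Minimax MSE $\cV^*$ for $m=5$.}\label{tab}
\end{table}

\section{Reminders}

Put $G=\sqrt n\,X$ and $u=(\theta-\theta_0)/\sqrt n$. The residual vector is then $e=W-Gu$, and $\MSE(\theta)=(n/p)|u|^2$. The subscripts `in' and `out' select the good rows and the outliers. For any radius $\tau$ we write $\sigma=\sqrt{1+\tau^2}$, with matching subscripts. The letters $Z$ and $h$ denote independent standard normal scalars or vectors.

\subsection{Huber's Inequality}

For $\kappa>0$ let
\[
A(\kappa)=(1-\eps)\,\E\psi_\kappa(Z)^2,\qquad B(\kappa)=(1-\eps)\,\P(|Z|\le\kappa)=(1-\eps)\,\E Z\psi_\kappa(Z).
\]
Parts (i) and (ii) below restate the scalar calculation of \cite{Hub64}, with $\Gamma$ as the weight on the outliers.

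\begin{lemma}\label{lem:huber}
\emph{(i)} $A(\kappa_*)+\Gamma\kappa_*^2=B(\kappa_*)=i_*$.

\emph{(ii)} If $|\psi|\le\Lambda$, then
$\big[(1-\eps)\E Z\psi(Z)\big]^2\le i_*\big[(1-\eps)\E\psi(Z)^2+\Gamma\Lambda^2\big]$.

\emph{(iii)} The functions $\kappa/B(\kappa)$ and $A(\kappa)/B(\kappa)$ are increasing.
\end{lemma}

\subsection{Gaussian Comparison}

We use Gordon's inequality \cite{Gor88} and its converse for convex problems \cite{Sto13}, in the following form.

\begin{thm}[{\cite[Theorem 3]{TOH15}}]\label{thm:gordon}
Let $G$ have i.i.d.\ $N(0,1)$ entries. Let $x$ and $y$ range over compact sets, and let $\Psi$ be continuous. Put
\[
L=\min_x\max_y\,\{y\cdot Gx+\Psi(x,y)\},\qquad L'=\min_x\max_y\,\{|x|\,y\cdot Z+|y|\,h\cdot x+\Psi(x,y)\}.
\]
Then $\P(L<t)\le2\P(L'\le t)$ for all $t$. If the sets are convex and $\Psi$ is convex--concave, then also $\P(L>t)\le2\P(L'\ge t)$.
\end{thm}

We call $L'$ the auxiliary problem. We also use Gaussian concentration for Lipschitz functions. In particular, a standard Gaussian matrix with at most $n$ rows and columns has operator norm at most $3\sqrt n$, outside an event of probability $e^{-cn}$.

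\section{Least-Favorable Contamination}

In this section we fix radii $0<\tau_1<\tau_2$ with $m\tau_2^2<\cV^*$. Equivalently,
\begin{equation}\label{eq:sub}
\sqrt{mi_*}\;\tau_2/\sigma_2<1 .
\end{equation}
The aim is to exclude every monotone fit from the ball $|u|\le\tau_1$.

\subsection{Locating All Monotone Fits at Once}

For $y\in\R^N$ let $Q[y]\in L^2(0,1)$ be its empirical quantile function. We write $\<\cdot,\cdot\>$ and $\|\cdot\|$ for the inner product and norm of $L^2(0,1)$. The rearrangement inequality says that
\begin{equation}\label{eq:rearr}
g\cdot y\le N\<Q[g],Q[y]\>,
\end{equation}
with equality when $g$ and $y$ are \emph{similarly ordered}, meaning $(g_i-g_j)(y_i-y_j)\ge0$ for all $i,j$. The vectors $g$ and $e$ in Definition \ref{def:fit} are similarly ordered.

The next lemma does not refer to a loss function. It shows that the error of a monotone fit nearly minimizes a function of two variables, determined by the fit's own scores.\footnote{The right side of (\ref{eq:rearr}) is Jaeckel's dispersion \cite{Jae72}. Inequality (\ref{eq:low}) in the proof is related to the Wasserstein bound for projections of Gaussian data in \cite{MZ22}. For other approaches to the limits of convex procedures, see \cite{BBEY13,CM22}, and \cite{FKXS24} for fixed $p$.}

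Let $\cD=\{(b,t):b^2+t^2\le\tau_2^2\}$. Let $w,\zeta\in\R^N$ be fixed vectors of norm at most $C\sqrt N$. Let $G'$ be an $N\times d$ standard Gaussian matrix, with $N/d$ tending to a limit in $(0,\infty)$. Let $(b,t)\mapsto Q_{b,t}\in L^2(0,1)$ be $1$-Lipschitz on $\cD$, even in $t$, and bounded in norm by $C$. Define
\[
\Delta=\sup_{\cD}\,\E\big\|Q[w-b\zeta+tZ]-Q_{b,t}\big\|,\qquad
\varphi_g(b,t)=\<Q[g],Q_{b,t}\>+b\,\frac{\zeta\cdot g}N-t\sqrt{\frac dN}.
\]

\begin{lemma}\label{lem:locate}
For each $\eta>0$ there is $c>0$ such that, for large $N$, the following holds with probability at least $1-e^{-cN}$. Whenever $(b,|x|)\in\cD$, $|g|=\sqrt N$, and $g$ is similarly ordered to $w-b\zeta-G'x$,
\[
\varphi_g(b,|x|)\le\min_\cD\varphi_g+2\Delta+\eta+2\tau_2|G'^\sT g|/N .
\]
\end{lemma}

We combine this with an elementary fact. If $\varphi$ is $C^1$ and $|\nabla\varphi|\ge c_0$ on $\cD$, then
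\begin{equation}\label{eq:descent}
\varphi(z_0)\ge\min_\cD\varphi+c_0(\tau_2-\tau_1)/2\qquad\text{whenever }|z_0|\le\tau_1 .
\end{equation}
Indeed, $\varphi(z)+c_0|z-z_0|/2$ has no minimum in the interior of $\cD$, so its minimum is on the boundary. In each model, the gradient bound will come from Huber's inequality.

\subsection{Outliers at Gaussian Rows}

\begin{propo}\label{prop:AB}
In model (A), give the outliers i.i.d.\ $N(0,M^2)$ errors. In model (B), give them the errors $W_i=MG_{i1}$. If the constant $M$ is large enough, then with probability tending to one no monotone fit has $|u|\le\tau_1$.
\end{propo}

In (A) this is Tukey's contaminated normal. In (B) the outliers lie on a second, distant regression plane.

\subsection{Outliers at Arbitrary Rows}

\begin{propo}\label{prop:C}
In model (C) there is a deterministic $W_\rout$ such that, with probability tending to one, no monotone fit has $|u|\le\tau_1$.
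\end{propo}

Nature uses the signs that attain the maximum in (\ref{eq:Gamma}), with very large and well separated magnitudes. The statistician can still weight the outliers unequally. However, the resulting vectors $G_\rout^\sT g_\rout$ form a set of small entropy, so Lemma \ref{lem:locate} applies to all of them together.

\section{Worst-Case Error of the Huber Estimate}

In this section $mi_*>1$ and $\lambda=\lambda_*$. Put $\alpha_*=1/(mi_*)$ and $\tau_*^2=\cV^*/m$, so that
\[
\tau_*^2/\sigma_*^2=\alpha_*,\qquad \lambda=\kappa_*/\sigma_*=\kappa_*\sigma_*(1-\alpha_*).
\]

\subsection{Calibration}

The following lemma does the job of the monotonicity lemma in \cite{DM15}, which is where the condition $m>m_0(\eps)$ entered. It holds for all $m$ and $\Gamma$ with $mi_*>1$.

\begin{lemma}\label{lem:scalar}
Suppose that $\tau\ge0$, $\kappa>0$ and $\alpha\in[0,1)$ satisfy
\begin{equation}\label{eq:scalar}
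\lambda=\kappa\sigma(1-\alpha),\qquad \alpha B(\kappa)\le\frac1m,\qquad
\frac{\tau^2}{\sigma^2}\le m\alpha^2A(\kappa)+\frac{\Gamma\kappa^2}{mB(\kappa)^2}.
\end{equation}
Then $\tau\le\tau_*$.
\end{lemma}

\subsection{Outliers as a Convex Perturbation}

The Huber estimate minimizes
\begin{equation}\label{eq:R}
R(u)=\frac1n\sum_{i\ \rm good}\rho_\lambda(W_i-G_i\cdot u)+f(u),
\end{equation}
where $f(u)=n^{-1}\sum_{i\ \rm outlier}\rho_\lambda(W_i-G_i\cdot u)$. The function $f$ is convex and independent of the good data. We need only a bound on its gradient along a random line. Let $P_h^\perp$ be the projection orthogonal to $h\sim N(0,I_p)$. The condition is that, for all $C,\eta>0$,
\begin{equation}\label{eq:pull}
\P\Big\{\sup_{x\in\R h,\ |x|\le C}|P_h^\perp\nabla f(x)|>\lambda\sqrt{\Gamma/m}+\eta\Big\}\longrightarrow0 .
\end{equation}

\begin{propo}\label{prop:upper}
Let $f=f_n$ be any deterministic, convex, differentiable functions satisfying $|\nabla f|\le C_0$ and (\ref{eq:pull}). Let $\tau_2>\tau_*$. There is $c>0$, depending only on $(\eps,m,\Gamma,C_0,\tau_2)$, such that for large $n$, with probability at least $1-e^{-cn}$,
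\[
\min_{|u|=\tau_2}R(u)\ge\min_{|u|\le\tau_2}R(u)+c .
\]
\end{propo}

The proof lifts the auxiliary problem to a Hilbert space, a device taken from \cite{MRSY19,CMW23,BK23}. Since $f$ is arbitrary, there are no fixed point equations to solve. We derive the inequalities (\ref{eq:scalar}) in their place.

\begin{lemma}\label{lem:pull}
In each of the three models, the outlier term $f$ in (\ref{eq:R}) satisfies (\ref{eq:pull}), where the probability is over $h$ and the outliers. Also $\sup|\nabla f|\le C_0$ with probability tending to one, for a constant $C_0$.
\end{lemma}

\section{Minimax Risk of Convex $(M)$-estimates}

\begin{thm}\label{thm:main}
Let $m\in(1,\infty)$. Consider any one of the models (A), (B), (C), and define $\Gamma$, $i_*$, $\cV^*$, $\lambda_*$ by (\ref{eq:Gamma}) and (\ref{eq:kappa})--(\ref{eq:lambda}).
\begin{enumerate}
\item[(a)] Suppose that $mi_*>1$ and $v>\cV^*$. Uniformly over $\theta_0$ and over all contaminations in the model,
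\[
\P\big\{\text{every Huber estimate with threshold $\lambda_*$ has }\MSE\le v\big\}\to1 .
\]
\item[(b)] Suppose that $v<\cV^*$; if $mi_*\le1$, any finite $v$ is allowed. There is a contamination in the model under which, for every $\theta_0$,
\[
\P\big\{\text{every monotone fit has }\MSE>v\big\}\to1 .
\]
\item[(c)] In model (C), suppose that $X_\rout$ has rank $o(n)$. Then (a) remains true when $W_\rout$ is chosen after inspection of the good data.
\end{enumerate}
\end{thm}

Part (c) covers any set of $o(n)$ leverage points. It also covers a positive fraction of outliers placed at $o(n)$ distinct design points.

To compare with \cite{DM15}, let $W_i\sim_{\rm iid}F$, independent of a Gaussian design. Let $V_m(\rho,F)$ be the upper limit in probability of the MSE of the $(M)$-estimate with loss $\rho$.

\begin{coro}\label{coro}
For every $\eps\in(0,1)$ and $m\in(1,\infty)$,
\[
\inf_\rho\sup_{F\in\cF_\eps}V_m(\rho,F)=\inf_\lambda\sup_{F\in\cF_\eps}V_m(\rho_\lambda,F)=
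\begin{cases}1/(I(F_\eps^*)-1/m)&\text{if } mI(F_\eps^*)>1,\\ \infty&\text{otherwise.}\end{cases}
\]
The value is unchanged if $\rho$ may depend on the data, or if $F$ is restricted to mixtures $(1-\eps)\Phi+\eps N(0,M^2)$.
\end{coro}

\section{Discussion}

Maximum likelihood is not efficient when $m$ is finite \cite{BBEY13}. From this, \cite[Section 6]{DM15} inferred that the Huber estimate loses its minimax property among $(M)$-estimates. Corollary \ref{coro} shows that it keeps the property among convex losses. The reason is that the worst outliers lie far away. A monotone score must give them at least as much weight as it gives any good observation, and under that constraint Huber's shape is the best one.

Model (C) also describes outliers that have Gaussian rows but coordinate their errors. One conditions on $X_\rout$ and passes to a subsequence on which the pull converges. Taking for $s$ the signs of one column gives the lower bound below, and Chevet's inequality gives the upper bound:
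\[
\eps+2m\eps^2/\pi\ \le\ \Gamma\ \le\ \big(\sqrt\eps+\eps\sqrt{2m/\pi}\big)^2 .
\]

Two questions are not settled here. First, when $X_\rout$ has rank of order $n$, we do not know the minimax risk against outliers that can see the good data. Part (b) remains a lower bound for it. Second, the theorem says nothing about redescending scores or about estimators that downweight leverage points. One should expect such procedures to do better. In the companion problem of compressed sensing, unrestricted decoders remain stable beyond the $\ell_1$ threshold \cite{RD13}.

\section*{Appendix: Proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{P.\arabic{equation}}

\subsection*{Proof of Lemma \ref{lem:huber}}

Write $z=\psi_{\kappa_*}(z)+{\rm sign}(z)(|z|-\kappa_*)_+$. By (\ref{eq:kappa}), if $|\psi|\le\Lambda$ then
\[
\big|(1-\eps)\E Z\psi(Z)\big|\le\big|(1-\eps)\E\psi_{\kappa_*}(Z)\psi(Z)\big|+\Gamma\kappa_*\Lambda .
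\]
Equality holds for $\psi=\psi_{\kappa_*}$ and $\Lambda=\kappa_*$, which is (i). Cauchy--Schwarz applied to the right side, together with (i), gives (ii).

The function $B$ is concave with $B(0)=0$, so $\kappa/B$ increases. Next,
\[
\frac{A'(\kappa)}{B'(\kappa)}=\frac{2\kappa\,\Phi(-\kappa)}{\Phi'(\kappa)}=2\int_0^\infty e^{-y-y^2/(2\kappa^2)}\,dy
\]
is increasing. Since $A(0)=B(0)=0$, the ratio $A/B$ is increasing too. \qed

\subsection*{Proof of Lemma \ref{lem:locate}}

Fix $(b,t)\in\cD$ with $t\ge0$. By Gaussian concentration, outside an event of probability $e^{-cN}$,
\begin{equation}\label{eq:conc}
\big\|Q[w-b\zeta\pm tZ]-Q_{b,t}\big\|\le\Delta+\eta,\qquad \big||h|-\sqrt d\big|\le\eta\sqrt N,
\end{equation}
where $Z\in\R^N$ and $h\in\R^d$. We apply the first part of Theorem \ref{thm:gordon} twice.

\emph{First application.} Let $\Psi(g)=N\<Q[g],Q_{b,t}\>-g\cdot(w-b\zeta)$, and consider
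\[
\min_{|g|=\sqrt N}\max_{|x|=t}\{x\cdot G'^\sT g+\Psi(g)\}=\min_{|g|=\sqrt N}\{t|G'^\sT g|+\Psi(g)\}.
\]
The auxiliary problem is $t\sqrt N|h|+\min_g\{t\,g\cdot Z+\Psi(g)\}$. By (\ref{eq:rearr}) and (\ref{eq:conc}), it is at least $t\sqrt{Nd}-N(\Delta+O(\eta))$. Hence, outside an exponentially small event, every $g$ of norm $\sqrt N$ obeys
\begin{equation}\label{eq:up}
g\cdot w/N\le\varphi_g(b,t)+t|G'^\sT g|/N+\Delta+O(\eta).
\end{equation}

\emph{Second application.} Fix a vector $a$ of norm $\sqrt N$, and let $y$ range over its permutations. Consider
\[
\min_{|x|=t}\max_y\ y\cdot(w-b\zeta-G'x)=N\min_{|x|=t}\<Q[a],Q[w-b\zeta-G'x]\>.
\]
The auxiliary problem equals $N\<Q[a],Q[w-b\zeta+tZ]\>-t\sqrt N|h|$. So, outside an exponentially small event, every $x$ of norm $t$ obeys
\begin{equation}\label{eq:low}
\<Q[a],Q[w-b\zeta-G'x]\>\ge\<Q[a],Q_{b,t}\>-t\sqrt{d/N}-\Delta-O(\eta).
\end{equation}

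\emph{Uniformity.} Sort $a$ and round its entries down to multiples of $\eta$. The result is determined by the multiplicities of $O(\sqrt N/\eta)$ values. So the functions $Q[a]$ have an $\eta$-net of size $e^{o(N)}$. Take a union bound over this net and over a finite grid of points $(b,t)$. On the event $\|G'\|_{\rm op}=O(\sqrt N)$, the terms of (\ref{eq:up}) and (\ref{eq:low}) are Lipschitz in $Q[a]$, $b$, $t$ and $x$, with bounded constants. Therefore both inequalities hold for all $a$ and all $(b,t)\in\cD$ with $t\ge0$.

Now let $g$ be similarly ordered to $e=w-b\zeta-G'x$, and let $t=|x|$. Then
\[
N\<Q[g],Q[e]\>=g\cdot e\le g\cdot w-b\,\zeta\cdot g+t|G'^\sT g| .
\]
With $a=g$, (\ref{eq:low}) gives
\[
g\cdot w/N\ge\varphi_g(b,t)-t|G'^\sT g|/N-\Delta-O(\eta).
\]
Compare this with (\ref{eq:up}) at a minimizer of $\varphi_g$ on $\cD$. That minimizer may be taken with $t\ge0$, because $Q_{b,t}$ is even in $t$. Rescaling $\eta$ finishes the proof. \qed

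\subsection*{Proof of Proposition \ref{prop:AB}}

Put $\delta=0$ in model (A) and $\delta=1$ in model (B), so that $\Gamma=\eps+2\delta m\eps^2/\pi$. Let $\zeta$ be the first column of $G$, and let $G'$ consist of the other columns. Then $G'$ is independent of $(W,\zeta)$. The coordinates of $W-b\zeta+tZ$ are independent, with law $N(0,\sigma^2)$ on good rows and $N(0,\omega^2)$ on outliers, where
\[
\sigma^2=1+b^2+t^2,\qquad \omega^2=M^2-2\delta Mb+b^2+t^2 .
\]
Let $F_{b,t}=(1-\eps)N(0,\sigma^2)+\eps N(0,\omega^2)$, and let $Q_{b,t}$ be its quantile function. The obvious coupling shows that $Q_{b,t}$ is $1$-Lipschitz in $(b,t)$.

We apply Lemma \ref{lem:locate} conditionally on $(w,\zeta)=(W,\zeta)$, with $N=n$ and $d=p-1$. Empirical laws converge in the quadratic Wasserstein distance, and the dependence on $(b,t)$ is equicontinuous. Hence $\Delta\to0$ in probability. A monotone fit $u=(b,x)$, with $g$ scaled to norm $\sqrt n$, has $\zeta\cdot g=0$ and $G'^\sT g=0$. By (\ref{eq:descent}), it is enough to bound $|\nabla\varphi_g|$ below on $\cD$, uniformly over such $g$.

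Let $\psi=Q[g]\circ F_{b,t}$. This function is nondecreasing, and
\begin{equation}\label{eq:norm}
(1-\eps)\E\psi(\sigma Z)^2+\eps\,\E\psi(\omega Z)^2=1 .
\end{equation}
Differentiating the identity $F_{b,t}(Q_{b,t}(s))=s$ shows that the derivatives of $\<Q[g],Q_{b,t}\>$ with respect to $\sigma$ and $\omega$ are
\[
P=(1-\eps)\E Z\psi(\sigma Z),\qquad T=\eps\,\E Z\psi(\omega Z).
\]
Both lie in $[0,1]$. Thus
\[
\nabla\varphi_g=\Big(\frac P\sigma+\frac T\omega\Big)(b,t)-\Big(\frac{\delta MT}\omega,\sqrt{\frac dn}\Big).
\]
Below, $o(1)$ denotes terms that vanish as $M,n\to\infty$, uniformly in $g$ and on $\cD$. Since $\omega/M\to1$,
\begin{equation}\label{eq:grad}
|\nabla\varphi_g|\ge\sqrt{1/m+\delta T^2}-P\,\tau_2/\sigma_2-o(1).
\end{equation}

Replace $\psi$ by its odd part. This preserves $P$, $T$ and monotonicity, and turns (\ref{eq:norm}) into the inequality $\le1$. Let $\Lambda=\psi(\sqrt M)\ge0$. Since $\P(\omega|Z|>\sqrt M)\to1$, the number $\Lambda$ is bounded, and
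\[
\E\psi(\omega Z)^2\ge\Lambda^2-o(1),\qquad T\ge\eps\Lambda\sqrt{2/\pi}-o(1).
\]
Consequently,
\[
1+m\delta T^2\ge(1-\eps)\E\psi(\sigma Z)^2+\Gamma\Lambda^2-o(1).
\]
By Cauchy--Schwarz, clipping $\psi$ at $\pm\Lambda$ changes $P$ by at most $\E[Z^2;\sigma|Z|>\sqrt M]^{1/2}=o(1)$. Lemma \ref{lem:huber}(ii), applied to the clipped function of $\sigma z$, now gives $P^2\le i_*(1+m\delta T^2)+o(1)$. So (\ref{eq:grad}) yields
\[
|\nabla\varphi_g|\ge m^{-1/2}\big(1-\sqrt{mi_*}\,\tau_2/\sigma_2\big)-o(1).
\]
By (\ref{eq:sub}), this is bounded away from zero once $M$ is fixed large enough and $n$ is large. \qed

\subsection*{Proof of Proposition \ref{prop:C}}

\emph{The contamination.} Let $s\in\{\pm1\}^k$ maximize $|G_\rout^\sT s|$. Call the maximum $L$, so that $L^2=(\Gamma+o(1))np$. Put $v=G_\rout^\sT s/L$ and $a_i=s_iG_i$. By maximality, the numbers $\pi_i=a_i\cdot v$ are nonnegative, and their sum is $L$. Number the outliers so that $\pi_1\ge\dots\ge\pi_k$.

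Set $W_i=s_iM_i$. Choose $M_1>\dots>M_k$ so large and so far apart that, for all $|u|\le\tau_1$, the outlier residuals satisfy
\[
s_1e_1>s_2e_2>\dots>s_ke_k>n .
\]
Let $N=n-k$. We work on the event that $\|G_\rin\|_{\rm op}\le3\sqrt n$ and $|W_\rin|\le2\sqrt n$. For large $n$, all good residuals are then smaller than $n$ in absolute value.

Suppose that $u$ is a monotone fit with $|u|\le\tau_1$ and score vector $g$. On the outliers $g_i=s_ic_i$, where
\[
c_1\ge\dots\ge c_k\ge\Lambda:=\max_{i\ \rm good}|g_i| .
\]
The normal equations read
\[
\xi:=\sum_{i\le k}c_ia_i=-G_\rin^\sT g_\rin .
\]
Since $g\ne0$ we have $c_1>0$, so $v\cdot\xi\ge c_1\pi_1>0$ and $g_\rin\neq0$. Scale $g$ so that $|g_\rin|=\sqrt N$. Then $\Lambda\ge1$, and
\begin{equation}\label{eq:xi}
\Lambda L\le v\cdot\xi\le|\xi|\le3n .
\end{equation}
So $\xi$ belongs to the deterministic set
\[
\Xi=\Big\{\sum c_ia_i:\ c_1\ge\dots\ge c_k\ge1\Big\}\cap\{|\xi|\le3n\}.
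\]

\emph{The set $\Xi$ has an $\eta n$-net of size $e^{o(n)}$, for each $\eta>0$.} Fix $\delta\in(0,1)$ and let $j=\lceil\delta k\rceil$. The $j$ largest $\pi_i$ sum to at least $\delta L$. So $c_j\delta L\le v\cdot\xi\le 3n$, and $c_j\le C/\delta$. Put $c_{k+1}=0$ and $S_l=a_1+\dots+a_l$. Then
\[
\xi=\sum_{i<j}(c_i-c_j)a_i+\sum_{l\ge j}(c_l-c_{l+1})S_l .
\]
Each $S_l$ is the average of two signed sums, so $|S_l|\le L$. The second term therefore lies in $(C/\delta)\,{\rm conv}(0,S_1,\dots,S_k)$.

By Maurey's lemma, the convex hull of $K$ points of norm at most $r$ is covered by $K^{\lceil r^2/r'^2\rceil}$ balls of radius $r'$. So the second term has an $\eta n$-net of size polynomial in $n$. The first term has norm $O(n/\delta)$ and lies in a fixed space of dimension at most $\delta n$. It has an $\eta n$-net of size $(C/\delta\eta)^{\delta n}$. Letting $\delta\to0$ proves the claim. We may take the net inside $\Xi$.

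\emph{One point of the net.} For a net point $\xi_0$, let $v_0=\xi_0/|\xi_0|$. Apply Lemma \ref{lem:locate} to the good rows, with $w=W_\rin$, $\zeta=G_\rin v_0$, and $G'$ the restriction of $G_\rin$ to $v_0^\perp$. Take $Q_{b,t}=\sigma\Phi^{-1}$, where $\sigma^2=1+b^2+t^2$.

Here $\Delta$ has mean tending to zero, and it is an $O(N^{-1/2})$-Lipschitz function of the Gaussian pair $(w,\zeta)$. So $\Delta\le\eta$ and $|w|,|\zeta|\le2\sqrt N$, outside an exponentially small event. By a union bound, with probability tending to one the conclusion of the lemma holds for every net point.

Choose $\xi_0$ within $\eta n$ of $\xi$. Then $|G'^\sT g_\rin|\le\eta n$. By (\ref{eq:xi}) and $\Lambda\ge1$, also $|\zeta\cdot g_\rin|\ge(1-O(\eta))\Lambda L$.

Let $\psi=Q[g_\rin]\circ\Phi$ and $P=\E Z\psi(Z)$. Then $\E\psi(Z)^2=1$, $|\psi|\le\Lambda$, and $\<Q[g_\rin],Q_{b,t}\>=\sigma P$. Put
\[
K^2=\frac{(1-\eps)+\Gamma\Lambda^2}{(1-\eps)^2m}\ \ge\ \frac1m .
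\]
For large $n$ we have $(\zeta\cdot g_\rin/N)^2+d/N\ge(1-O(\eta))K^2$. Lemma \ref{lem:huber}(ii) gives $|P|\le\sqrt{mi_*}\,K$. Therefore, on $\cD$,
\[
|\nabla\varphi_{g_\rin}|\ge K\big(1-O(\eta)-\sqrt{mi_*}\,\tau_2/\sigma_2\big).
\]
By (\ref{eq:sub}), for small $\eta$ this exceeds a positive constant that does not depend on $\eta$.

Write $u=bv_0+x$ with $x\perp v_0$. Lemma \ref{lem:locate} says that $(b,|x|)$ minimizes $\varphi_{g_\rin}$ to within $O(\eta)$. For small $\eta$ this contradicts (\ref{eq:descent}). \qed

\subsection*{Proof of Lemma \ref{lem:scalar}}

Suppose first that $\kappa\ge\kappa_*$. Then $\alpha\le1/(mB(\kappa))\le\alpha_*$, and so
\[
\sigma=\frac{\lambda}{\kappa(1-\alpha)}\le\frac{\lambda}{\kappa_*(1-\alpha_*)}=\sigma_* .
\]

Suppose now that $\kappa<\kappa_*$, and put $q=A(\kappa_*)/i_*\in(0,1)$. By Lemma \ref{lem:huber}(i) and (iii),
\[
m\alpha^2A(\kappa)=\alpha\cdot m\alpha B(\kappa)\cdot\frac{A(\kappa)}{B(\kappa)}\le\alpha q,\qquad
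\frac{\Gamma\kappa^2}{mB(\kappa)^2}\le\frac{\Gamma\kappa_*^2}{mi_*^2}=\alpha_*(1-q).
\]
Hence $\tau^2/\sigma^2\le\max(\alpha,\alpha_*)$. If $\alpha\le\alpha_*$, this says that $\tau\le\tau_*$. Otherwise it says that $\sigma^2(1-\alpha)\le1$. In that case
\[
\kappa_*/\sigma_*=\lambda=\kappa\sigma(1-\alpha)\le\kappa/\sigma<\kappa_*/\sigma,
\]
and again $\sigma\le\sigma_*$. \qed

\subsection*{Proof of Proposition \ref{prop:upper}}

\emph{Step 1: the auxiliary problem.} Let $\tilde G=(W_\rin,G_\rin)$, a standard Gaussian matrix. Put $x=(1,-u)$ and $\sigma(u)=|x|$. Then
\[
R(u)=\max_{|g|_\infty\le\lambda}n^{-1}\big(g\cdot\tilde Gx-|g|^2/2\big)+f(u).
\]
The auxiliary objective is
\[
J(u)=\max_{|g|_\infty\le\lambda}n^{-1}\big(\sigma(u)\,g\cdot Z+|g|(h_0-h\cdot u)-|g|^2/2\big)+f(u),
\]
with $h_0\sim N(0,1)$. For a given $|g|$, the product $g\cdot Z$ is largest at $g=\lambda\psi_\kappa(Z)/\kappa$ for some $\kappa\in[0,\infty]$. Here $\kappa=0$ means $\lambda\,{\rm sign}(Z)$, and $\kappa=\infty$ means $0$.

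For this $g$, the quantities $|g|/\sqrt n$ and $g\cdot Z/n$ converge to
\[
\beta=\lambda\sqrt{A(\kappa)}/\kappa,\qquad \chi(\beta)=\lambda B(\kappa)/\kappa .
\]
The convergence is uniform in $\kappa$, by monotonicity. As $\kappa$ increases, $\beta$ decreases from $\beta_0=\lambda\sqrt{1-\eps}$ to $0$. The identity $\kappa B'-B=\kappa A'/2-A$ gives $\chi'(\beta)=\sqrt{A(\kappa)}$. So $\chi$ is increasing and concave.

For each $\eta>0$, outside an exponentially small event, $J$ is within $\eta$ of
\[
J_0(u)=\max_{0\le\beta\le\beta_0}\big\{\sigma(u)\chi(\beta)-\beta^2/2-\beta\,h\cdot u/\sqrt n\big\}+f(u)
\]
uniformly on $|u|\le\tau_2$.

\emph{Step 2: a saddle point.} For square-integrable maps $U=U(h)\in\R^p$ with $\E|U|^2\le\tau_2^2$, and for $\beta\in[0,\beta_0]$, let
\[
H(U,\beta)=\chi(\beta)\sqrt{1+\E|U|^2}-\beta^2/2-\beta\,\E[h\cdot U]/\sqrt n+\E f(U).
\]
This is a continuous convex--concave function on bounded, closed, convex subsets of Hilbert spaces. So it has a saddle point $(U,\beta)$, with value $H^\circ$. Let $\kappa$ correspond to $\beta$, and put
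\[
\tau^2=\E|U|^2,\qquad \gamma=\E[h\cdot U]/\sqrt n,\qquad a=\chi(\beta)/\sigma .
\]

We have $\partial_\beta H=\sigma\sqrt{A(\kappa)}-\beta-\gamma$ and $\gamma\le\tau\sqrt{p/n}$. Also $A(\infty)=1-\eps>i_*>1/m$. So $\partial_\beta H>0$ for all $\kappa$ beyond some constant. At the saddle point, therefore, $\kappa$ is bounded above and $a$ is bounded away from zero.

Optimality in $U$ says that $U(h)$ minimizes
\[
q_h(u)=a'|u|^2/2-\beta\,h\cdot u/\sqrt n+f(u).
\]
Here $a'\ge a$ includes the Lagrange multiplier, and $a'=a$ if $\tau<\tau_2$. By strong convexity, $h\mapsto U(h)$ is monotone and $\beta/(a'\sqrt n)$-Lipschitz. Hence
\[
0\le h\cdot\big(U(h)-U(-h)\big)\le2|h|^2\beta/(a\sqrt n).
\]
Taking expectations gives $0\le\gamma\le\beta p/(an)$.

Since $\gamma\ge0$, we have $\partial_\beta H<0$ at $\beta_0$. So the maximum in $\beta$ is interior, and $\sigma\sqrt{A(\kappa)}=\beta+\gamma$. With $\alpha=\gamma/(\beta+\gamma)$ we obtain
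\begin{equation}\label{eq:rel}
\lambda=\kappa\sigma(1-\alpha),\qquad a=(1-\alpha)B(\kappa),\qquad \gamma=\alpha\sigma\sqrt{A(\kappa)},\qquad \alpha B(\kappa)\le p/n .
\end{equation}

\emph{Step 3: the bound on $\tau$.} On $|h|\le2\sqrt n$ the vector $U(h)$ is bounded, and $|U|$, $h\cdot U/\sqrt n$ and $f(U)$ are $O(n^{-1/2})$-Lipschitz in $h$. They therefore concentrate, with exponentially small tails, around $\tau$, $\gamma$ and $\E f(U)$. It follows that
\[
\tau^2=m\gamma^2+|P_h^\perp U|^2+o_P(1).
\]
Let $z$ minimize $q_h$ on the line $\R h$. Then $|z|\le(\beta|h|/\sqrt n+C_0)/a$ and $\nabla q_h(z)=P_h^\perp\nabla f(z)$. Strong convexity and (\ref{eq:pull}) give
\[
|P_h^\perp U|\le|U-z|\le|P_h^\perp\nabla f(z)|/a\le\lambda\sqrt{\Gamma/m}\,/a+o_P(1).
\]
By (\ref{eq:rel}), $\lambda/a=\kappa\sigma/B(\kappa)$. Hence
\[
\frac{\tau^2}{\sigma^2}\le m\alpha^2A(\kappa)+\frac{\Gamma\kappa^2}{mB(\kappa)^2}+o(1).
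\]
The triple $(\tau,\kappa,\alpha)$ stays in a compact subset of $[0,\infty)\times(0,\infty)\times[0,1)$, and each of its limit points satisfies (\ref{eq:scalar}). Lemma \ref{lem:scalar} gives $\limsup\tau\le\tau_*<\tau_2$. In particular, $a'=a$ for large $n$.

\emph{Step 4: the gap.} The following estimates hold outside an exponentially small event. First, $|U(h)|\le\tau_2$, and
\[
J_0(U(h))\le\max_{\beta'}H(U,\beta')+\eta=H^\circ+\eta .
\]
Second, if $|u|=\tau_2$ then $q_h(u)\ge q_h(U)+a(\tau_2-|U|)^2/2$. Use the saddle point's $\beta$ in $J_0(u)$, and recall that $\chi(\beta)=a\sigma$. This gives
\begin{align*}
J_0(u)-H^\circ&\ge a\sigma(\sigma_2-\sigma)-\tfrac a2(\tau_2^2-\tau^2)+\tfrac a2(\tau_2-\tau)^2-\eta\\
&=\tfrac a2\big[(\tau_2-\tau)^2-(\sigma_2-\sigma)^2\big]-\eta\ \ge\ \frac{a(\tau_2-\tau)^2}{2\sigma_2^2}-\eta .
\end{align*}
The last step uses $\sigma_2-\sigma\le(\tau_2/\sigma_2)(\tau_2-\tau)$.

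Take $\eta$ small. Theorem \ref{thm:gordon} transfers the lower bound on the sphere from $J$ to $R$. Its convex part transfers the upper bound on the ball. \qed

\subsection*{Proof of Lemma \ref{lem:pull}}

We have $\nabla f(x)=-n^{-1}G_\rout^\sT g$, where $g=\psi_\lambda(W_\rout-G_\rout x)$ has entries in $[-\lambda,\lambda]$. In model (C), convexity of the norm gives
\[
|\nabla f|\le\frac\lambda n\max_s|G_\rout^\sT s|\longrightarrow\lambda\sqrt{\Gamma/m},
\]
and both claims follow.

In models (A) and (B), work on the event $\|G_\rout\|_{\rm op}\le3\sqrt n$. There $\nabla f$ is bounded by $3\lambda$ and is $9$-Lipschitz. So we may fix $h$ and check the bound in (\ref{eq:pull}) at one fixed point $x\in\R h$.

In model (A), condition on $W_\rout$ and $G_\rout h$. These determine $g$ and are independent of $G_\rout P_h^\perp$. So $P_h^\perp G_\rout^\sT g$ is $|g|$ times a standard normal vector in dimension $p-1$. Its squared norm is at most $\lambda^2kp(1+o_P(1))$, as required.

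In model (B), the vectors $g_iG_i$ are independent. Write $g_iG_i=\mu_i+\xi_i$ with $\E\xi_i=0$, and let $\mu=\sum\mu_i$. Testing against unit vectors shows that $|\mu_i|\le\lambda\sqrt{2/\pi}$ and ${\rm Cov}(\xi_i)\preceq\lambda^2I$. Now
\[
|G_\rout^\sT g|^2=|\mu|^2+\sum_i|\xi_i|^2+2\mu\cdot\sum_i\xi_i+\sum_{i\ne j}\xi_i\cdot\xi_j .
\]
The first term is at most $2\lambda^2k^2/\pi$. The second is at most $\lambda^2\sum(|G_i|+1)^2=\lambda^2kp(1+o_P(1))$. The last two have mean zero and variance $O(n^3)$. Therefore
\[
|\nabla f(x)|^2\le\lambda^2\big(2\eps^2/\pi+\eps/m\big)+o_P(1)=\lambda^2\Gamma/m+o_P(1). \qquad\qed
\]

\subsection*{Proof of Theorem \ref{thm:main} and Corollary \ref{coro}}

(a) Choose $\tau_2$ with $\cV^*<m\tau_2^2<v$, and take any sequence of contaminations in the model. By Lemma \ref{lem:pull} and Markov's inequality, the hypotheses of Proposition \ref{prop:upper} hold conditionally on the outliers, on events of probability tending to one. The proposition and the convexity of $R$ then place every minimizer in $|u|<\tau_2$. Since the sequence of contaminations was arbitrary, the convergence is uniform.

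(b) Choose radii with $v<m\tau_1^2<m\tau_2^2<\cV^*$, and apply Proposition \ref{prop:AB} or Proposition \ref{prop:C}.

(c) Take $\tau_2$ as in (a), and let $\Xi'=\{n^{-1}G_\rout^\sT g:|g|_\infty\le\lambda\}$. Whatever $W_\rout$ is, a Huber estimate also minimizes (\ref{eq:R}) with $f(u)$ replaced by $-\xi\cdot u$ for some $\xi\in\Xi'$. Indeed, the two convex functions have the same gradient at the estimate when $g$ is the vector of outlier scores.

The set $\Xi'$ lies in a ball of radius $\lambda\sqrt{\Gamma/m}+o(1)$ in a space of dimension $o(n)$. So these linear functions satisfy the hypotheses of Proposition \ref{prop:upper} uniformly, and $\Xi'$ has a $c/(4\tau_2)$-net of size $e^{o(n)}$. By a union bound, the gap $c$ holds at every net point with probability tending to one. A gap $c/2$ then holds for every $\xi\in\Xi'$. This places all the minimizers in $|u|<\tau_2$.

For the corollary, condition on the set of contaminated observations, whose size satisfies $k/n\to\eps$ almost surely. The upper bound is (a) in model (A). The lower bound is Proposition \ref{prop:AB}, whose error law does not depend on $n$. \qed

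\end{document}
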